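\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\def\EE{{\mathbb E}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\hatNN{\widehat{\mathbb N}}
\def\scrD{{\mathcal D}}
\def\scrF{{\mathcal F}}
\def\eps{\epsilon}
\def\vol{\operatorname{vol}}
\def\SL{\operatorname{SL}}

\title{Random monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): 11D07, 11H06, 13D02, 13F65, 20M14}

\begin{document}

\begin{abstract}
We prove that the number of equations of a monomial curve in dimension $n\geq 4$, which is unbounded by a theorem of Bresinsky [Proc. Amer. Math. Soc. 47 (1975), 329--332], is bounded on average. If the exponents are drawn at random from $[1,T]^n$, the expected number of minimal generators of the ideal converges to a finite limit $M_n$ as $T\to\infty$, and $M_n\sim\binom{2n-3}{n-1}$ for large $n$. The same holds for the size of the Gr\"obner basis in Roune's algorithm for the Frobenius problem [J. Symbolic Comput. 43 (2008), 1--7]. All Betti numbers have a joint limit distribution, and for $n=4,5$ their expected values converge too. We also show that the Frobenius number can be computed in quasi-linear average time. This improves on the softly quadratic average time suggested by Einstein, Lichtblau, Strzebonski and Wagon [Integers 7 (2007), A15].
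\end{abstract}

\maketitle

\section{Introduction (the case of four exponents)}

Arnold \cite{Arnold} asked how the semigroup generated by $n$ large random integers behaves. Most of the subsequent work concerns its Frobenius number, and here we study its relations. Let $\hatNN^n$ be the set of vectors $a=(a_1,\ldots,a_n)$ of positive integers with greatest common divisor one. Over a fixed field $\Bbbk$, the monomial curve with exponents $a$ has the ideal
\begin{equation}
I_a=\ker\big(\Bbbk[X_1,\ldots,X_n]\to\Bbbk[z],\quad X_i\mapsto z^{a_i}\big).
\end{equation}
We denote by $\beta_j(a)$ the Betti numbers of $\Bbbk[X_1,\ldots,X_n]/I_a$. Thus $\beta_1(a)$ is the minimal number of generators of $I_a$, and $\beta_{n-1}(a)$ is the type of the semigroup. We write $\gamma(a)$ for the size of the reduced Gr\"obner basis of $I_a$, where monomials are ordered first by their degree in $z$ and then reverse lexicographically, with $X_1$ the smallest variable.

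Herzog \cite{Herzog} proved that $\beta_1\leq 3$ and $\beta_2\leq 2$ when $n=3$. For $n=4$, Bresinsky \cite{Bresinsky} found curves with arbitrarily large $\beta_1$, and Backelin \cite[p.~75]{FGH} found semigroups of arbitrarily large type. We will see that such examples are too rare to make the mean diverge, and yet frequent enough to make the variance diverge.

Fix a set $\scrD\subset[0,1]^n$ with non-empty interior and boundary of measure zero. We take $a$ uniformly distributed in $\hatNN^n\cap T\scrD$ and write $\EE_T$ for the expectation.

\begin{prop}\label{four}
Let $n=4$. There is a random variable $B$, whose law does not depend on $\scrD$, such that
\begin{equation}
(\beta_1,\beta_2,\beta_3)\longrightarrow (B,2B-2,B-1)\qquad (T\to\infty)
\end{equation}
in distribution. The mean of $B$ is finite and the three expected values converge to those of the limit. Moreover $\PP(B>x)\gg x^{-2}$ for large $x$, so the three variances tend to infinity.
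\end{prop}

This is a consequence of Propositions \ref{law}, \ref{heavy} and \ref{moments} below. Our main result holds for any number of exponents.

\begin{prop}\label{main}
For every $n\geq 4$ there is a finite constant $M_n$, independent of $\scrD$, such that
\begin{equation}\label{mean}
\lim_{T\to\infty}\EE_T\,\beta_1=\lim_{T\to\infty}\EE_T\,\gamma=M_n .
\end{equation}
As $n\to\infty$, we have
\begin{equation}\label{binom}
M_n\sim\binom{2n-3}{n-1}.
\end{equation}
\end{prop}

Computing the Gr\"obner basis is usually the most expensive step in Roune's algorithm for the Frobenius number \cite{Roune}, and his benchmarks allow a comparison with \eqref{binom}. His random inputs with between $30$ and $10000$ digits gave the following sizes.
\begin{center}
\medskip
\begin{tabular}{c|cccc}
$n$ & $4$ & $5$ & $6$ & $8$\\ \hline
$\gamma(a)$ & $7$, $10$ & $34$ & $112$, $131$, $140$, $148$ & $2099$\\
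$\binom{2n-3}{n-1}$ & $10$ & $35$ & $126$ & $1716$
\end{tabular}
\medskip
\end{center}
(His values for $n=11,12,13$ are well below the binomial coefficient. Those inputs have only $11$ digits, so the scale $T^{1/(n-1)}$ of the exponents in the basis is about ten or less.)

We proceed in five steps. Section \ref{secLaw} expresses the Betti numbers in terms of lattice-free simplices and obtains their limit distribution. Section \ref{secCusp} bounds the number of generators for lattices high in the cusp, and Section \ref{secMoments} proves matching estimates for the number of $a$ that give such lattices. Together these yield \eqref{mean}. Section \ref{secLarge} establishes \eqref{binom}. Section \ref{secFrob} turns to the cost of computing the Frobenius number. Einstein, Lichtblau, Strzebonski and Wagon \cite{ELSW} observed that their algorithm appears to run in softly quadratic average time, and proved this for most of its steps. We give a different algorithm whose average time is quasi-linear.

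The closest earlier results are those on the distribution of the Frobenius number. Following work of Bourgain and Sinai \cite{BSinai} for $n=3$, Marklof \cite{Frob} proved the existence of a limit distribution for every $n$. Convergence of moments is due to Aliev, Henk and Hinrichs \cite{AHH} and Str\"ombergsson \cite{Strom}. Our limit distribution is obtained by combining the equidistribution theorem behind these results with Scarf's neighbours \cite{Scarf} and the resolution of generic lattice ideals by Peeva and Sturmfels \cite{PS}. The main work lies in the expected value. The obvious bound for $\beta_1$ is the $(n-1)$th power of the normalised Frobenius number, and this is exactly the first moment of the limit distribution that diverges \cite{Strom}. We gain a power by taking into account the position of the lattice relative to the coordinate hyperplanes.

For $n\geq 6$ we do not prove that the higher Betti numbers have bounded mean, although we expect this. We also have no formula for $M_n$ at fixed $n\geq 4$.

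\section{Limit distribution of Betti numbers}\label{secLaw}

Throughout, $n\geq 4$ and $r=n-1$. We equip the space
\begin{equation}
H=\{x\in\RR^n: x_1+\cdots+x_n=0\}
\end{equation}
with the volume $dx_1\cdots dx_r$, which is invariant under permutations of the $n$ coordinates. Write $x=x^+-x^-$ for the decomposition into positive and negative parts, and set $\|x\|=\sum_i x_i^+=\frac12\sum_i|x_i|$. Note that $|x_i|\leq\|x\|$. Let $X$ be the space of lattices of covolume one in $H$, with Haar probability measure $\mu$.

For $b\in\RR^n$ with $s=\sum_i b_i\geq 0$, the open simplex
\begin{equation}
K(b)=\{x\in H: x_i<b_i \text{ for all } i\}
\end{equation}
has volume $s^r/r!$. A non-empty finite subset $J$ of a lattice $\Lambda$ is a \emph{face} if $K(\max J)\cap\Lambda=\emptyset$, the maximum being taken in each coordinate. A non-zero $v\in\Lambda$ is a \emph{neighbour} if $\{0,v\}$ is a face, that is, if $K(v^+)\cap\Lambda=\emptyset$. Let $f_j(\Lambda)$ be the number of faces with $j+1$ elements, up to translation. There are thus $2f_1(\Lambda)$ neighbours. We call $\Lambda$ \emph{generic} if none of its non-zero vectors has a zero coordinate. Almost every lattice is generic.

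To $a\in\hatNN^n$ we attach the lattice
\begin{equation}
\Lambda_a=P^{-1}\{(a_1v_1,\ldots,a_nv_n): v\in\ZZ^n,\ a\cdot v=0\}\in X,\qquad P=(a_1\cdots a_n)^{1/r}.
\end{equation}
We will use three known results.
\begin{enumerate}
\item[(A)] As $T\to\infty$, the law of $\Lambda_a$ converges weakly to $\mu$; see \cite{Frob,circulant} and also \cite{Schmidt}. (These papers give the joint equidistribution of $a/T$ and the normalised lattice of solutions of $a_1v_1+\cdots+a_rv_r\equiv 0\bmod a_n$. After dropping the last coordinate, $\Lambda_a$ is the image of that lattice under a unimodular diagonal matrix which depends continuously on $a/T$.)
\item[(B)] If no neighbour of $\Lambda_a$ has a zero coordinate, then its complex of faces, modulo translations, supports the minimal free resolution. In particular $\beta_j(a)=f_j(\Lambda_a)$ for all $j$ \cite{PS,BS}.
\item[(C)] The faces of a generic lattice form a simplicial complex homeomorphic to $\RR^r$ \cite{BHS}.
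\end{enumerate}

For every $a$, without any assumption of genericity,
\begin{equation}\label{groebner}
\beta_1(a)\leq\gamma(a)\leq f_1(\Lambda_a).
\end{equation}
To see this, let $X^{v^+}-X^{v^-}$ be an element of the reduced Gr\"obner basis with leading term $X^{v^+}$. By the choice of order, $X_1$ does not divide $X^{v^+}$. Suppose the vector of $\Lambda_a$ corresponding to $v$ is not a neighbour. Then there is a monomial $X^u$ of the same degree as $X^{v^+}$ which contains every variable, and which is therefore smaller. If $v_i>0$, the binomial $(X^{v^+}-X^u)/X_i$ lies in $I_a$ and its leading term properly divides $X^{v^+}$. This contradiction proves \eqref{groebner}.

\begin{prop}\label{law}
As $T\to\infty$, the vector $(\gamma,\beta_1,\ldots,\beta_r)$ converges in distribution to $(f_1,f_1,f_2,\ldots,f_r)$, evaluated at a random lattice with law $\mu$.
\end{prop}

\begin{proof}
Let $\Lambda$ be generic and $g\in\SL(H)$ close to the identity. The simplices $K(b)$ that avoid $g\Lambda$ have bounded diameter. The faces of $g\Lambda$ are therefore determined by the signs of the coordinates of $gv$, with $v$ in a fixed finite subset of $\Lambda\setminus\{0\}$. For $g$ close enough to the identity, these signs are non-zero and independent of $g$.

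There is hence an open set of full measure on which all $f_j$ are locally constant and no neighbour has a zero coordinate. If $\Lambda_a$ lies in this set, (B) and \eqref{groebner} give $\beta_j(a)=f_j(\Lambda_a)$ and $\gamma(a)=f_1(\Lambda_a)$. Now apply (A).
\end{proof}

When $r\leq 4$, all face numbers of a generic lattice are determined by $f_1$. Indeed, by (C) the link of each face has the Euler characteristic of a sphere, and the quotient by translations has Euler characteristic $\sum_j(-1)^jf_j=0$, where $f_0=1$. The links give $f_2=2f_3$ if $r=3$, and $2f_3=5f_4$ and $3f_2-6f_3+10f_4=2f_1$ if $r=4$. Therefore
\begin{equation}\label{DS}
\begin{aligned}
(f_2,f_3)&=(2f_1-2,\ f_1-1) &&\text{if } n=4,\\
(f_2,f_3,f_4)&=(4f_1-10,\ 5f_1-15,\ 2f_1-6) &&\text{if } n=5.
\end{aligned}
\end{equation}

This leads to a bound for all $a$, by the deformation method of Bayer and Sturmfels \cite[Section 4]{BS}. Choose $g_k\to 1$ in $\SL(H)$ so that the lattices $g_k\Lambda_a$ are generic. Passing to a subsequence, we may assume that their faces define one and the same complex on $\Lambda_a$. This complex supports a free resolution for $\Lambda_a$, possibly not minimal. (Exactness means that the subcomplex on each non-empty set $\{w\in\Lambda_a:w\leq b\}$ is acyclic. For large $k$ this set equals $\{w:g_kw\leq b'\}$ with $b'$ slightly larger than $b$, so exactness follows from the generic case.) Every edge of the complex is a face of $\Lambda_a$, since containing a lattice point is an open condition on an open simplex. With \eqref{DS} we conclude
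\begin{equation}\label{small}
\beta_j(a)\leq 5f_1(\Lambda_a)\qquad (n=4,5;\ 1\leq j\leq r).
\end{equation}

We finally record the crude bounds
\begin{equation}\label{crude}
\gamma(a)\leq ra_1,\qquad \beta_j(a)\leq\binom rj a_1 .
\end{equation}
Both follow by dividing out the non-zero-divisor $X_1$, which leaves an algebra of dimension $a_1$. Each leading term in the Gr\"obner basis is one of $X_2,\ldots,X_n$ times a standard monomial of this algebra, and the Betti numbers are the dimensions of its Koszul homology.

\section{Neighbours in the cusp}\label{secCusp}

We identify the dual of $H$ with $\RR^n/\RR(1,\ldots,1)$. The dual norm is $|\theta|=\max_i\theta_i-\min_i\theta_i$. For $\Lambda\in X$, denote the successive minima of $\Lambda$ by $\lambda_1\leq\cdots\leq\lambda_r$, and those of the dual lattice $\Lambda^*$ by $\eps_1\leq\cdots\leq\eps_r$. They are related by Mahler's inequalities \cite[Chapter VIII]{Cassels},
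\begin{equation}\label{mahler}
1\leq\lambda_i\,\eps_{r+1-i}\leq r! .
\end{equation}
Choose $\theta\in\Lambda^*$ with $|\theta|=\eps_1$ and put
\begin{equation}
\delta=\eps_1^{-1}\min_{i\neq j}|\theta_i-\theta_j|\in[0,1].
\end{equation}

\begin{prop}\label{cusp}
If $K(b)\cap\Lambda=\emptyset$, then $\sum_i b_i\ll\eps_1^{-1}$. Furthermore
\begin{equation}\label{cuspbound}
f_1(\Lambda)\ll\eps_1^{-r}\min\Big(1,\frac{\eps_1}{\delta\eps_2}\Big).
\end{equation}
The implied constants are at most $e^{O(n^3)}$.
\end{prop}

The proof uses the observation that a hyperplane section of a simplex contains a large ball unless the hyperplane is nearly supporting, as in \cite[Section 2.2]{Strom}.

\begin{proof}
The lattice has a fundamental domain inside the ball of radius $r\lambda_r$ about the origin, and $K(b)$ contains an open ball of radius $\frac1n\sum_i b_i$. Hence $\sum_i b_i\leq nr\lambda_r$ if $K(b)$ avoids $\Lambda$. In particular every neighbour satisfies $\|v\|\leq nr\lambda_r$. Comparing volumes and using \eqref{mahler}, we obtain the first assertion and the bound $f_1\ll\eps_1^{-r}$.

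For the remaining bound we may assume $\delta>0$ and $\eps_2>r!\,\eps_1$. Then $\lambda_{r-1}\leq r!/\eps_2<1/\eps_1$, so every lattice vector of norm at most $\lambda_{r-1}$ is orthogonal to $\theta$. The lattice $\Lambda'=\Lambda\cap\theta^\perp$ therefore has a fundamental domain $\scrF'\subset\theta^\perp$ inside the ball of radius $\rho=r\cdot r!/\eps_2$.

Represent $\theta$ by the vector with smallest coordinate $0$ and largest coordinate $\eps_1$. Let $v$ be a neighbour and $s=\|v\|$. We claim that, for both $u=v^+$ and $u=v^-$,
\begin{equation}\label{thin}
m:=\min(\theta\cdot u,\ \eps_1s-\theta\cdot u)\leq n\rho\eps_1 .
\end{equation}
Suppose instead that $c=m/(n\eps_1)>\rho$. Consider the vectors $u'$ with coordinate sum $s$ and all coordinates at least $c$; these exist because $nc\leq s/2$. On this set, $\theta\cdot u'$ takes every value between
\[
c\sum_i\theta_i\leq m\qquad\text{and}\qquad c\sum_i\theta_i+(s-nc)\eps_1\geq\eps_1s-m .
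\]
We can thus choose $u'$ with $\theta\cdot u'=\theta\cdot u$, and then $w\in\Lambda'$ with $\|u-u'-w\|\leq\rho$. All coordinates of $u-w$ are positive. Since $v^+-u$ is $0$ or $v$, the point $v^+-u+w$ lies in $\Lambda\cap K(v^+)$. This is impossible, and \eqref{thin} follows.

Now fix an index $i$ for which $\theta_i$ is neither the smallest nor the largest coordinate. Both terms in the minimum in \eqref{thin} are at least $\delta\eps_1u_i$. Hence every neighbour satisfies
\begin{equation}
|v_i|\leq n\rho/\delta .
\end{equation}
Let $e\in H$ have the entry $1/\eps_1$ where $\theta$ is largest, $-1/\eps_1$ where $\theta$ is smallest, and zeros elsewhere. Then $\theta\cdot e=1$ and $e_i=0$, and $\scrF=\scrF'+[0,1)e$ is a fundamental domain for $\Lambda$. As $v$ runs through the neighbours, the sets $v+\scrF$ are disjoint and have volume one. They lie in a region of the form $\|x\|\ll\eps_1^{-1}$, $|x_i|\ll\rho/\delta$, whose volume is $\ll\eps_1^{1-r}\rho/\delta$. This proves \eqref{cuspbound}. All constants that occurred are at most $(n\cdot n!)^{O(n)}$.
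\end{proof}

For $0<\eps\leq 1$, define
\begin{equation}
Y(\eps)=\{\Lambda:\eps_1\leq\eps\},\qquad
Z(\eps)=\{\Lambda\in Y(\eps):\eps_2\leq\eps^{1/2}\text{ or }\delta\leq\eps^{1/4}\}.
\end{equation}
If $\eps/2<\eps_1\leq\eps$, then Proposition \ref{cusp} gives
\begin{equation}\label{dich}
f_1(\Lambda)\ll
\begin{cases}
\eps^{-r} & \text{if } \Lambda\in Z(\eps),\\
\eps^{-r+1/4} & \text{otherwise.}
\end{cases}
\end{equation}
The mean value formula of Siegel and Rogers \cite{Rogers55} states that, for $k<r$, the expected sum of a non-negative function over linearly independent $k$-tuples of lattice vectors equals its integral. We apply it with $k=1,2$ to $\Lambda^*$, which is again Haar distributed, and find
\[
\mu(Y(\eps))\leq(2\eps)^r,\qquad \mu(Z(\eps))\leq 4^r\eps^{3r/2}+n^22^r\eps^{r+1/4}.
\]
Summing \eqref{dich} over dyadic ranges therefore yields
\begin{equation}\label{haartail}
\int_{Y(\eps)}f_1\,d\mu\leq e^{O(n^3)}\eps^{1/4}.
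\end{equation}

We also need Siegel's formula in the following more precise form, cf.~\cite[Section 7]{partI}. For non-negative measurable $F$,
\begin{equation}\label{unfold}
\int_X\ \sum_{v\in\Lambda\text{ primitive}}F(v,\Lambda)\,d\mu(\Lambda)=\frac1{\zeta(r)}\int_H\EE_v F(v,\Lambda)\,dv .
\end{equation}
To describe $\EE_v$, choose volume-preserving linear coordinates $H\simeq\RR^{r-1}\times\RR$ in which $v=(0,1)$. Then $\EE_v$ and $\PP_v$ refer to the random lattice
\begin{equation}\label{palm}
\Lambda=\{(x,s): x\in L,\ s\equiv\chi(x)\bmod 1\},
\end{equation}
where $L$ is a Haar random unimodular lattice in $\RR^{r-1}$ and $\chi:L\to\RR/\ZZ$ is a uniformly random homomorphism.

\begin{prop}\label{heavy}
For $n=4$ and large $x$, we have $\mu\{f_1>x\}\gg x^{-2}$.
\end{prop}

\begin{proof}
Consider the orthogonal vectors
\[
u_0=(1,-1,1,-1),\qquad v_0=(1,1,-1,-1),\qquad w_0=10\,(1,-1,-1,1).
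\]
On the line $\RR u_0+jv_0+kw_0$ we have $x_1+x_2=2j$ and $x_1+x_4=20k$. For integers $j,k$, this line therefore meets the closure of $K(v_0^+)$ only if $k=0$ and $j\in\{0,1\}$.

Let $R$ be large. Consider the lattices $\Lambda\in X$ with a primitive vector $u$ such that $R^{-2/3}\leq\|u\|\leq 2R^{-2/3}$, the direction of $u$ is close to that of $u_0$, and the orthogonal projection of $\Lambda$ along $u$ is homothetic to a lattice close to $\ZZ v_0+\ZZ w_0$. Here ``close'' refers to small fixed neighbourhoods. The projection has minimum $\asymp R^{1/3}$, so $u$ is unique. By \eqref{unfold} these lattices have measure $\gg R^{-2}$.

After rescaling, such a lattice lies on a family of parallel lines close to the family above, with spacing $\asymp R^{-1}$ along each line. It thus has $\gg R$ points $v$ close to $v_0$. For each of them, $K(v^+)$ can meet only the two lines through $0$ and $v$. It misses the first because $u_3u_4<0$, and the second because $u_1u_2<0$. So $f_1(\Lambda)\gg R$.
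\end{proof}

\section{Convergence of moments}\label{secMoments}

We now need estimates for $Y(\eps)$ and $Z(\eps)$ that hold for the lattices $\Lambda_a$, uniformly in $T$. In this section implied constants may depend on $n$.

\begin{prop}\label{arith}
For $T\geq 2$ and $T^{-2/5}\leq\eps\leq 1$, we have
\begin{align}
\#\{a\in\hatNN^n\cap[1,T]^n:\Lambda_a\in Y(\eps)\}&\ll T^n\eps^r,\label{arY}\\
\#\{a\in\hatNN^n\cap[1,T]^n:\Lambda_a\in Z(\eps)\}&\ll T^n\eps^{r+1/6}.\label{arZ}
\end{align}
\end{prop}

When the $a_i$ are of comparable size, \eqref{arY} is contained in \cite[Theorem 3]{Strom}. We will use Blichfeldt's bound \cite{Blichfeldt}: if the integer points of a convex body in $\RR^d$ do not lie in an affine hyperplane, their number is $O_d(\vol)$.

\begin{proof}[Proof of \eqref{arY}]
The dual lattice $\Lambda_a^*$ consists of the classes of the vectors $P(y_1/a_1,\ldots,y_n/a_n)$ with $y\in\ZZ^n$. Divide the range of $a$ into the $O(\log^nT)$ boxes $A_i/2<a_i\leq A_i$, where $A_i\in\{T,T/2,T/4,\ldots\}$ and $A_i\geq 1$. For a given box, set
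\[
\sigma=T^{-n}A_1\cdots A_n,\qquad w=4\eps\,(A_1\cdots A_n)^{-1/r}\leq 4 .
\]
The sum of $\sigma^{1/4}$ over all boxes is bounded. Since $r\geq 3$, we also have
\begin{equation}\label{wT}
wT^2\geq T^{1-1/r-2/5}\geq T^{4/15}.
\end{equation}

If $\Lambda_a\in Y(\eps)$, its shortest dual vector gives fractions $y_i/a_i$ which are not all equal and lie within $w$ of each other. After adding an integer to all of them, they lie in one of the $O(w^{-1})$ intervals $I=[lw,(l+2)w]$ with $0\leq l\leq w^{-1}$. Fix such a choice of $y$ and $I$ for each $a$.

In each interval $I$ select a fraction with the smallest denominator $q=q(I)$. A pair of integers $(a_i,y_i)$ with $1\leq a_i\leq A_i$ and $y_i/a_i\in I$ is called \emph{special} if $y_i/a_i$ equals this fraction, and \emph{ordinary} otherwise. There are at most $A_i/q$ special pairs. If an ordinary pair exists, then
\begin{equation}\label{qrange}
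(2wT)^{-1}\leq q\leq A_i ,
\end{equation}
and the triangle $\{(s,y):0\leq s\leq A_i,\ y\in sI\}$ contains three non-collinear integer points. The number of ordinary pairs is therefore always $O(A_i^2w)$. So the number of $a$ in the box for which all $n$ pairs are ordinary is
\begin{equation}\label{ordinary}
\ll w^{-1}\prod_i(A_i^2w)\ll\sigma\,T^n\eps^r .
\end{equation}

Suppose next that exactly $k$ pairs are special, where $1\leq k\leq n-1$. Since $A_1\cdots A_nw^r=(4\eps)^r$, the number of such $a$ is
\begin{equation}\label{special}
\ll\eps^rw^{1-k}T^{n-k}\sum_Iq(I)^{-k},
\end{equation}
where by \eqref{qrange} the sum is restricted to $(2wT)^{-1}\leq q(I)\leq T$. There are $O(q)$ intervals with $q(I)=q$. For $k=1$, splitting at $q=w^{-1/2}$ shows that the sum is $O(w^{-1/2})$. For $k\geq 2$ it is $O((wT)^{k-2}\log T)$. In view of \eqref{wT}, the bound \eqref{special} is thus
\begin{equation}\label{error}
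\ll T^n\eps^r\Big(\frac1{(wT^2)^{1/2}}+\frac{\log T}{wT^2}\Big)\ll T^{n-2/15}\eps^r .
\end{equation}
The sum of \eqref{error} over all boxes is $\ll T^{n-1/15}\eps^r\leq T^n\eps^{r+1/6}$. Together with \eqref{ordinary} this proves \eqref{arY}.
\end{proof}

\begin{proof}[Proof of \eqref{arZ}]
By the last estimate, we need only count those $a$ for which all pairs are ordinary.

Suppose first that $\delta\leq\eps^{1/4}$. Then for some $i\neq j$,
\[
|y_ia_j-y_ja_i|\leq\eps^{1/4}wA_iA_j .
\]
For given $a_i,a_j$, the integer $y_ia_j-y_ja_i$ is a multiple of $d=\gcd(a_i,a_j)$. As the fractions are bounded, each value is attained by $O(d)$ pairs $(y_i,y_j)$. Summing over $a_i,a_j$, we obtain
\[
\ll\sum_{a_i,a_j}\big(\eps^{1/4}wA_iA_j+d\big)\ll\eps^{1/4}wA_i^2A_j^2+A_iA_j\log T
\]
choices for the two pairs. They determine $I$ up to three possibilities, and the other $n-2$ pairs are ordinary. The total for the box is
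\[
\ll\sigma\,T^n\eps^{r+1/4}+T^n\eps^r\,\frac{\log T}{wT^2},
\]
and its sum over all boxes is again $O(T^n\eps^{r+1/6})$.

Suppose now that $\eps_2\leq\eps^{1/2}$. A second dual vector gives fractions $y_i'/a_i$ in one of $O(1/w')$ intervals $I'$ of length $2w'$, where $w'=\eps^{-1/2}w\leq 4$. The vectors $a,y,y'$ are linearly independent, so the $n$ points $(a_i,y_i,y_i')$ span $\RR^3$. They lie in the pyramid
\[
\{(s,y,y'):0\leq s\leq T,\ y\in sI,\ y'\in sI'\},
\]
which contains the origin and hence has $O(T^3ww')$ integer points. The number of such $a$ in the box is therefore
\[
\ll(ww')^{-1}(T^3ww')^n\ll\sigma^{-2}\,T^n\eps^{3r/2}.
\]
It is also bounded by \eqref{ordinary}. The geometric mean of these two bounds, with weights $\frac14$ and $\frac34$, is $\sigma^{1/4}T^n\eps^{9r/8}$. Since $r/8>1/6$, summing over the boxes completes the proof.
\end{proof}

The case $\alpha=1$ of the next proposition gives \eqref{mean}, with
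\begin{equation}\label{Mn}
M_n=\int_Xf_1\,d\mu .
\end{equation}

\begin{prop}\label{moments}
For $0<\alpha<1+\frac1{6r}$, we have
\begin{equation}
\lim_{T\to\infty}\EE_T\,\beta_1^\alpha=\lim_{T\to\infty}\EE_T\,\gamma^\alpha=\int_Xf_1^\alpha\,d\mu<\infty .
\end{equation}
If $n=4$ or $5$, then also $\EE_T\,\beta_j^\alpha\to\int_Xf_j^\alpha\,d\mu<\infty$ for every $j$.
\end{prop}

\begin{proof}
Let $W(a)$ be any of the quantities in question. By Proposition \ref{law}, it suffices to show that $\EE_TW^\alpha$ is bounded for each $\alpha$ with $1\leq\alpha<1+\frac1{6r}$, since all smaller powers are then uniformly integrable. From \eqref{groebner}, \eqref{small} and \eqref{crude} we have
\[
W(a)\ll\min(f_1(\Lambda_a),T).
\]
Note also that $\hatNN^n\cap T\scrD$ has $\gg_\scrD T^n$ elements for large $T$.

If $\eps_1>1$, then $W\ll 1$ by Proposition \ref{cusp}. Next let $\eps=2^{-l}\geq T^{-2/5}$ with $l\geq 0$. By \eqref{dich} and Proposition \ref{arith}, the range $\eps/2<\eps_1\leq\eps$ contributes
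\[
\ll\eps^{r-\alpha(r-1/4)}+\eps^{r+1/6-\alpha r}\ll\eps^{1/6-(\alpha-1)r}
\]
to $\EE_TW^\alpha$. The exponent is positive, so the sum over $l$ is bounded. In the remaining range $\eps_1\leq T^{-2/5}$ we use $W\ll T$ and \eqref{arY}. The contribution is $\ll T^{\alpha-2r/5}\leq 1$, because $\alpha<\frac{19}{18}<\frac65\leq\frac{2r}5$.
\end{proof}

In particular, by \eqref{DS}, the expected type converges to $M_4-1$ for $n=4$ and to $2M_5-6$ for $n=5$. This also completes the proof of Proposition \ref{four}, with $B=f_1$; the divergence of the variances follows from Proposition \ref{heavy} and Fatou's lemma.

\section{A large number of exponents}\label{secLarge}

For $v\in H$ with no zero coordinate, write
\begin{equation}
K=K(v^+),\qquad t=t(v)=\vol K=\frac{\|v\|^r}{r!},\qquad N=\#(\Lambda\cap K).
\end{equation}
The open segment from $0$ to $v$ lies in $K$, so the neighbours of a generic lattice are primitive. By \eqref{unfold} and \eqref{Mn},
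\begin{equation}\label{Mint}
M_n=\frac1{2\zeta(r)}\int_H\PP_v(N=0)\,dv .
\end{equation}
The set $\{v:t(v)\leq t\}$ is the difference body of a simplex of volume $t$, and therefore
\begin{equation}\label{diffbody}
\vol\{v\in H:t(v)\leq t\}=\binom{2r}r\,t .
\end{equation}
Formula \eqref{binom} is what we get on replacing $\PP_v(N=0)$ by the Poisson probability $e^{-t}$. To justify this, we first compute moments. Denote by $m_k(t)$ the $k$th moment of the Poisson distribution with mean $t$. In this section implied constants do not depend on $n$ or $v$.

\begin{prop}\label{poisson}
For fixed $k\geq 1$ and all sufficiently large $r$,
\begin{equation}\label{pmom}
\EE_vN^k=m_k(t)+O_k\big((\tfrac9{10})^r(1+t)^{k-1}\big).
\end{equation}
\end{prop}

\begin{proof}
We use the coordinates in \eqref{palm}. Since $K\cap(K+v)=K(v)=\emptyset$, the chords of $K$ parallel to $v$ have length at most one. Thus $K$ embeds in the cylinder $\RR^{r-1}\times\RR/\ZZ$. If $\varphi$ is the indicator function of its image, then
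\[
N=\sum_{x\in L\setminus\{0\}}\varphi(x,\chi(x)).
\]
Let $C$ be the projection of $K$ to $\RR^{r-1}$. The chord length is a concave function on $C$ which equals one at the origin, so $t\geq\frac1r\vol C$. The symmetric set $S=C\cup(-C)$ hence has volume at most $2rt$.

Expand $N^k$ as a sum over $k$-tuples of non-zero vectors in $L\cap S$. Call a tuple \emph{regular} if it becomes linearly independent once we identify $x$ with $-x$ and delete repetitions. By Rogers' theorem \cite[Theorem 4]{Rogers56}, for any symmetric Borel set $S$ and $r-1\geq k^2/4+3$, the expected number of the other tuples is
\[
O_k\big((\sqrt3/2)^r(1+\vol S)^{k-1}\big).
\]
This is absorbed by the error term in \eqref{pmom}.

A regular tuple determines a partition of $\{1,\ldots,k\}$, together with relative signs within each block. The values of $\chi$ at linearly independent vectors are independent and uniform. By the mean value formula, the expected contribution of a given partition and signs is thus a product over the blocks. The factor is $t$ if the signs in the block agree, and otherwise it is
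\[
t'=\int\varphi(x,s)\,\varphi(-x,-s)\,dx\,ds=\sum_{j\in\ZZ}\vol\big(K\cap(jv-K)\big).
\]
By convexity the $j$th set is empty unless $jv/2\in K$, which means $j=1$. That set consists of the $x\in H$ with $-v^-<x<v^+$. By the inequality of arithmetic and geometric means,
\[
t'\leq|v_1\cdots v_r|\leq\Big(\frac{2\|v\|}r\Big)^r=\frac{2^rr!}{r^r}\,t\ll(\tfrac9{10})^r\,t .
\]
The terms without a factor $t'$ add up to $m_k(t)$. All other terms have at most $k-1$ blocks and contribute to the error.
\end{proof}

\begin{proof}[Proof of \eqref{binom}]
Fix $R\geq 1$. We divide the integral in \eqref{Mint} by $\binom{2r}r$, use \eqref{diffbody}, and consider three ranges of $t$.

For $t\leq R$, Proposition \ref{poisson} and the method of moments show that $\PP_v(N=0)-e^{-t}\to 0$ uniformly as $r\to\infty$. This range contributes $1-e^{-R}+o(1)$.

For $t\geq 1$, the cases $k\leq 4$ of \eqref{pmom} give
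\[
\PP_v(N=0)\leq t^{-4}\,\EE_v(N-t)^4\ll t^{-2}+(\tfrac9{10})^r\,t^{-1}.
\]
The range $R<t\leq e^{n^5}$ therefore contributes $O(R^{-1}+n^5(\frac9{10})^r)$.

Finally, a neighbour with $t>e^{n^5}$ has $\|v\|>e^{n^4}$. By Proposition \ref{cusp}, this forces $\eps_1\leq e^{O(n^3)-n^4}$. By \eqref{haartail}, the expected number of such neighbours is at most $e^{O(n^3)-n^4/4}$, which tends to zero.

Letting first $r\to\infty$ and then $R\to\infty$, we obtain $M_n\sim\frac12\binom{2r}r=\binom{2n-3}{n-1}$.
\end{proof}

\section{Computing Frobenius numbers}\label{secFrob}

The Frobenius number $F(a)$ is the largest integer that is not a non-negative integer combination of $a_1,\ldots,a_n$. Kannan \cite{Kannan92} showed that, for fixed $n$, it can be computed in time polynomial in the length of the input, with a degree that grows with $n$. On average the degree can be brought down to $1+o(1)$ for every $n$. Implied constants may again depend on $n$.

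\begin{prop}\label{algo}
For each $n\geq 4$ there is a deterministic algorithm which computes $F(a)$ for every $a\in\hatNN^n$, and whose expected number of bit operations on $\hatNN^n\cap T\scrD$ is at most $(\log T)^{1+o(1)}$.
\end{prop}

\begin{proof}
A basis of the integer lattice $P\Lambda_a$ is obtained from $O(1)$ extended gcd computations. In fixed dimension it can be LLL-reduced in quasi-linear time \cite{NSV}; see also \cite{ER}. Let $A$ be the $n\times r$ matrix whose columns are the reduced basis, and let $A_1,\ldots,A_n$ be its rows. Let $\kappa$ be the ratio of the largest to the smallest column norm, rounded up. By Minkowski's second theorem and \eqref{mahler},
\begin{equation}\label{kappa}
\kappa\asymp\lambda_r/\lambda_1\ll\lambda_r^r\ll\eps_1^{-r},
\end{equation}
where the minima are those of $\Lambda_a$ and its dual. Put $Q=C\kappa$ with a large integer constant $C$.

Call a tuple $(m_1,\ldots,m_n)$ of points in $\ZZ^r\cap[-Q,Q]^r$ \emph{admissible} if there is no $m\in\ZZ^r\cap[-Q^2,Q^2]^r$ with
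\begin{equation}\label{adm}
A_im<A_im_i\qquad(i=1,\ldots,n).
\end{equation}
Every solution of \eqref{adm} has size $O(Q\kappa)$, so for large $C$ the restriction on $m$ excludes nothing. We claim that
\begin{equation}\label{frobmax}
F(a)+a_1+\cdots+a_n=\max\Big\{\sum_iA_im_i:(m_1,\ldots,m_n)\text{ admissible}\Big\}.
\end{equation}
The left hand side is the largest integer that is not a positive integer combination of the $a_i$. As in \cite{Kannan92}, it is therefore the largest value of $\sum_ib_i$ for which $K(b)$ avoids $P\Lambda_a$. A largest such simplex has a lattice point $Am_i$ on its $i$th facet for each $i$, since otherwise $b_i$ could be increased. Translate it so that $m_1=0$. By Proposition \ref{cusp}, all $m_i$ then have size $O(\kappa)$, which proves \eqref{frobmax}.

Which tuples are admissible, and which of them attain the maximum, depends only on the signs of the integer linear forms in the entries of $A$ with coefficients bounded by $2Q^2$. The algorithm of Frank and Tardos \cite{FT} produces an integer matrix $\widetilde A$ with the same signs and with entries of $O(\log Q)$ bits. It takes at most $nr$ rounds. Each round consists of one simultaneous approximation, for which $O(\log Q)$ bits of precision suffice, and $O(1)$ arithmetic operations on integers of $O(\log T)$ bits.

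It remains to find a maximising tuple for $\widetilde A$. The statement that a given polytope contains no admissible tuple is a $\forall\exists$ sentence in a fixed number of integer variables and linear inequalities. Such sentences can be decided in polynomial time \cite{Kannan90,ES}. Bisection, first on the objective and then on each coordinate, thus finds a maximising tuple in time $(\log Q)^{O(1)}$. We substitute it into \eqref{frobmax} with the original matrix $A$.

The total cost is $(\log T)^{1+o(1)}+(\log Q)^{O(1)}$. We always have $\eps_1\geq T^{-2}$, so \eqref{kappa} and \eqref{arY} show that every power of $\log Q$ has bounded expectation.
\end{proof}

\end{document}
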